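# The non-Hermitian β-ensemble of Mezzadri and Taylor: the eigenvector factor, the global law and Poisson statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The joint eigenvalue density of the Mezzadri–Taylor ensemble is a Coulomb weight times an unevaluated integral over eigenvectors. We determine this integral up to constant factors on bounded sets, find the exact order of vanishing at every $k$-fold collision, and show that the integral cancels the Coulomb interaction at large distances. For every $\beta>0$ we then find the limiting spectral distribution and prove that the local statistics away from the origin are Poisson.

## 1. Known and new results

Let $T$ be the $n\times n$ tridiagonal matrix with diagonal $a_n,\dots,a_1$, superdiagonal $1,\dots,1$ and subdiagonal $b_{n-1},\dots,b_1$. The variables $\operatorname{Re}a_j,\operatorname{Im}a_j\sim\mathcal N(0,1)$, the moduli $|b_j|\sim\chi_{\beta j/2}$ and the uniform phases $\arg b_j$ are all independent. Put
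$$\mathcal E=\tfrac12\sum|a_j|^2+\tfrac12\sum|b_j|^2,\qquad \alpha=2-\beta/2,\qquad \Delta(\lambda)=\prod_{j<k}(\lambda_k-\lambda_j).$$

### Previous work

Mezzadri and Taylor [1, Theorem 1.1] proved that the eigenvalues have density
$$p_\beta(\lambda)=c_{n,\beta}|\Delta|^\beta\int_{r_1+\dots+r_n=1}e^{-\mathcal E}\prod_{k=1}^n|r_k|^{-\alpha}\prod_{k=1}^{n-1}d^2r_k
=Z_\beta^{-1}e^{-\frac12\sum|\lambda_j|^2}|\Delta|^\beta f(\lambda). \tag{1}$$
Here $(a,b)$ is recovered from $((x-T)^{-1})_{11}=\sum_k r_k/(x-\lambda_k)$. They left $f$ unevaluated and predicted that small eigenvalue distances $s$ have density $O(s^{\beta+1})$.

Akemann, Mezzadri, Päßler and Taylor [2] extended (1) to a *general ensemble*, whose superdiagonal is an independent copy of the subdiagonal; see also [3]. For large $\beta$ and $n$, their Theorem 1.2 gives only a point mass at $0$ as the spectral law of $T$. For the general ensemble it asserts a density proportional to $\log(r_0/|z|)$ on a disc $|z|\le r_0$. Their simulations show Poisson spacings for the general ensemble, but $\beta$-dependent spacings for $T$. To my knowledge, no limit theorem for local statistics has been proved for either ensemble.

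For tridiagonal matrices with i.i.d. coefficients, Goldsheid and Khoruzhenko [4] proved the existence of the limiting spectral law and the Thouless formula. Han [5] obtained Poisson and Ginibre statistics for non-Hermitian Gaussian block band matrices. In our setting the coefficients are not identically distributed, and after rescaling they concentrate on circles.

### The joint density

Write $A\asymp B$ if $A/B$ is bounded above and below by positive constants. Let $P(w)=\prod_j(w-\lambda_j)$ and
$$G(\lambda)=\det\left[\int_{\mathbb C}w^i\bar w^j\,|P(w)|^{\beta/2-2}e^{-|w|^2}d^2w\right]_{i,j=0}^{n-2}.$$

**Theorem 1.** Fix $n\ge2$ and $\beta>0$. The $\lambda_j$ are assumed distinct.

(a) For every $R$, we have $p_\beta(\lambda)\asymp|\Delta(\lambda)|^2G(\lambda)$ uniformly on $\max_j|\lambda_j|\le R$.

(b) Let $2\le k\le n$. Fix distinct points $\zeta,\lambda_{k+1},\dots,\lambda_n$ and distinct points $\xi_1,\dots,\xi_k$, and put $\lambda_j=\zeta+s\xi_j$ for $j\le k$. As $s\downarrow0$,
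$$p_\beta(\lambda)\asymp s^{v}\,(\log 1/s)^{\epsilon},\qquad v=\sum_{j=1}^{k-1}\min\Big(2j,\frac{k\beta}2\Big),$$
where $\epsilon=1$ if $k\beta/4\in\{1,\dots,k-1\}$ and $\epsilon=0$ otherwise.

(c) For all $\lambda$, we have $p_\beta(\lambda)\le C e^{-\frac12\sum|\lambda_j|^2}$; equivalently, $f\le C'|\Delta|^{-\beta}$. This is sharp: if $\lambda=L\xi$ with fixed distinct $\xi_j$, then $f\asymp|\Delta|^{-\beta}$ as $L\to\infty$.

Thus a $k$-fold collision has the Coulomb order $s^{\beta k(k-1)/2}$ exactly when $\beta<4/k$. The pair exponent is $\min(\beta,2)$. For $\beta>2$, Fatou's lemma shows that $|\lambda_1-\lambda_2|$ has density at least $cs^3$ for small $s$, which disproves the prediction in [1].

### The large-$n$ limit

Let $H=H_n$ be tridiagonal with diagonal entries $a_k$ and with $H_{k,k+1}H_{k+1,k}=b_k=\rho_ke^{i\theta_k}$, $\rho_k\ge0$. Assume that the $\theta_k$ are i.i.d. uniform and independent of $(a,\rho)$, and that
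$$\max_k|a_k|+\max_k|\rho_k-\sigma(k/n)^2|\to0\quad\text{in probability}. \tag{2}$$
Here $\sigma:[0,1]\to[0,1]$ is continuous, nondecreasing and positive on $(0,1]$, with $\sigma(1)=1$.

**Theorem 2.**

(a) For $r>0$, the equation $u\overset d=e^{i\theta}/(r-u)$, with $\theta$ uniform and independent of $u$, has a unique solution in law. If $u,u'$ are independent copies of it, then
$$\nu(|z|<r)=\mathbb P(|u+u'|<r) \tag{3}$$
defines a rotation-invariant probability measure $\nu$. It has a density $\omega$ that is $C^\infty$ on $\mathbb C\setminus\{0\}$ and vanishes for $|z|\ge2$.

(b) The empirical spectral distribution of $H$ converges weakly in probability to the law with density
$$\varrho_\sigma(z)=\int_0^1\sigma(t)^{-2}\,\omega\big(z/\sigma(t)\big)\,dt .$$
This density is $C^\infty$ on $\mathbb C\setminus\{0\}$. If $\sigma(0)=0$, it is positive for $0<|z|<2$. The spectral radius of $H$ tends to $2$ in probability.

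(c) For every $z_0\ne0$, the point process $\sum_j\delta_{\sqrt n(\lambda_j(H)-z_0)}$ converges in law to the Poisson process on $\mathbb C$ with constant intensity $\varrho_\sigma(z_0)$.

**Corollary 3.** Let $\beta>0$ be fixed, or more generally let $n\beta_n/\log^2n\to\infty$. Theorem 2 applies to $(\beta n/2)^{-1/4}T$ with $\sigma(t)=t^{1/4}$. It applies to the general ensemble, divided by $(\beta n/2)^{1/2}$, with $\sigma(t)=t^{1/2}$.

*Proof.* Reverse the order of the rows and columns. Chernoff's bound gives $\mathbb P(|\chi_d-\sqrt d|\ge x)\le2e^{-x^2/2}$ for all $d>0$. So before rescaling, all $|a_j|$ and all $|\chi_{\beta j/2}-\sqrt{\beta j/2}|$ are $O(\sqrt{\log n})$ with high probability. This gives (2). ∎

The corollary proves the Poisson behaviour observed in [2] for the general ensemble. It also shows that the limiting local process of $T$ at $z_0\neq0$ does not depend on $\beta$.

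It further corrects [2, Theorem 1.2]. The logarithmic density has a corner at the edge of its support, whereas $\varrho_\sigma$ is smooth there. So no dilation of that density is the exact limit. This remains true if $\beta\to\infty$ is taken first, since $a_k=0$, $\rho_k=k/n$ satisfies (2).

The case $a_k=0$, $\rho_k=1$ is the random-phase model of Feinberg and Zee [6]. We make no claim about local statistics at $z_0=0$, and the constants in Theorem 1 depend on $n$ and $\beta$.

The proof of Theorem 2(c) follows Minami's scheme of cutting into independent blocks [7]. Lemmas 6, 8 and 9 replace the estimates in that scheme that rely on self-adjointness. Sections 3 and 4 are independent of Section 2.

## 2. Proof of Theorem 1

Put $\tau_0=1$ and
$$\tau_j=\det\Big[\sum_kr_k\lambda_k^{i+l}\Big]_{i,l=0}^{j-1}=\sum_{|S|=j}\Delta(\lambda_S)^2\prod_{k\in S}r_k,\qquad \partial=\sum_k\lambda_kr_k\frac{\partial}{\partial r_k}.$$
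We use the classical Hankel formulas for recurrence coefficients, familiar from the finite Toda lattice [8]. If $\tau_1\cdots\tau_n\neq0$, then
$$a_n+\dots+a_{n-j+1}=\frac{\partial\tau_j}{\tau_j},\qquad b_{n-j}=\frac{\tau_{j+1}\tau_{j-1}}{\tau_j^2}=\frac{\partial^2\tau_j}{\tau_j}-\Big(\frac{\partial\tau_j}{\tau_j}\Big)^2. \tag{4}$$
These identities are algebraic, so they hold for complex data. Their right sides are unchanged when $r$ is multiplied by a scalar.

### Part (a)

Let $V$ be the space of polynomials of degree less than $n$, with the Euclidean norm on coefficients. Identify $q\in V$ with the vector $r_k=q(\lambda_k)/P'(\lambda_k)$, and put $N(q)=\prod_kq(\lambda_k)$.

The map $q\mapsto r$ has determinant of modulus $|\Delta|^{-1}$. Also $\sum r_k$ is the coefficient of $x^{n-1}$ in $q$, and $\prod|r_k|=|N(q)|/|\Delta|^2$. Hence (1) becomes
$$p_\beta=c\,|\Delta|^2\int e^{-\mathcal E}|N(Q)|^{-\alpha}dQ, \tag{5}$$
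where $Q$ ranges over monic polynomials of degree $n-1$. If $w_i$ are the roots of $Q$, then $|N(Q)|=\prod|P(w_i)|$, and Andréief's identity gives
$$G=\int e^{-\sum|w_i|^2}|N(Q)|^{-\alpha}dQ. \tag{6}$$

Let $\mathfrak m(dq)=|N(q)|^{-\alpha}dq$ and $\Gamma=\mathfrak m(\|q\|\le1)$. This is finite because $\alpha<2$. Substituting $q=tQ$ and integrating over $t\in\mathbb C$ gives
$$\Gamma=c\int\|Q\|^{-n\beta/2}|N(Q)|^{-\alpha}dQ. \tag{7}$$
We show that the integrals in (5) and (6) are both comparable to $\Gamma$.

*Upper bounds.* The polynomial $Q$ is the characteristic polynomial of $T$ with its first row and column deleted. Its coefficients are therefore polynomials in $(a,b)$, as well as in the $w_i$. So both exponential weights are at most $C\|Q\|^{-n\beta/2}$.

*Lower bounds.* Let $\mathcal G$ be the cone of those $q$ for which all $\tau_j\ne0$ and all $|a_j|,|b_j|\le A$. For $Q\in\mathcal G$ both exponential weights are bounded below, and $\|Q\|\ge1$. By the computation giving (7), it suffices to find $A=A(n,R)$ such that
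$$\mathfrak m(\mathcal G\cap\{\|q\|\le1\})\ge c\,\Gamma. \tag{8}$$

For $h\in V$ let $L_hq=(1+h)q \bmod P$. Choose $\delta=\delta(n,R)>0$ so that $\|L_h-\mathrm{Id}\|\le\frac12$ on the ball $\mathcal B=\{\|h\|\le\delta\}$. We have $\det L_h=N(1+h)$ and $N(L_hq)=N(1+h)N(q)$. So for $h\in\mathcal B$, the map $L_h$ multiplies $\mathfrak m$-measures by $|\det L_h|^{\beta/2}\ge2^{-n\beta/2}$.

Fix $q$ with $N(q)\ne0$. The map $h\mapsto L_hq$ is onto $V$, so $F_j(h)=\tau_j(L_hq)$ is a nonzero polynomial of degree at most $n$. In the variable $h$, the derivation $\partial$ is the affine vector field $h\mapsto x(1+h)\bmod P$, whose coefficients are bounded in terms of $n$ and $R$. Thus $|\partial F_j|,|\partial^2F_j|\le C\|F_j\|$ on $\mathcal B$, where $\|F_j\|$ is the coefficient norm.

The zero set of a nonzero polynomial is null. By compactness, there is $\eta=\eta(n,\delta)>0$ such that every polynomial $F$ of degree at most $n$ satisfies $|F|\ge\eta\|F\|$ outside a fraction $1/(2n)$ of $\mathcal B$. By (4), there is therefore $A=A(n,R)$ such that $L_hq\in\mathcal G$ for at least half of the $h\in\mathcal B$.

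By Fubini, some $h\in\mathcal B$ satisfies
$$\mathfrak m\{\|q\|\le\tfrac12,\ L_hq\in\mathcal G\}\ge\tfrac12\,2^{-n\beta/2}\,\Gamma .$$
Applying $L_h$ to this set proves (8).

### Part (b)

The determinant $G$ is the Gram determinant of the form $\int|F|^2|P|^{-\alpha}e^{-|w|^2}d^2w$ on polynomials $F$ of degree at most $n-2$. Fix a large $A$ and a small $\delta$, and split the integral into three regions.

- On $As\le|w-\zeta|\le\delta$, the weight is $\asymp|w-\zeta|^{-k\alpha}$.
- On $|w-\zeta|\le As$, put $w=\zeta+sw'$. The weight is $\asymp s^{-k\alpha}\prod_j|w'-\xi_j|^{-\alpha}$, and the product is a fixed integrable function. By equivalence of norms in finite dimension, this region contributes $\asymp s^{-k\alpha}\int_{|w-\zeta|\le As}|F|^2$.
- The region $|w-\zeta|\ge\delta$ contributes at most $C\|F\|^2$, which is at most a constant times the contribution of the first region.

So the form is comparable to $\int_{|w-\zeta|\le\delta}|F|^2\max(s,|w-\zeta|)^{-k\alpha}d^2w$. The latter is diagonal in the powers of $w-\zeta$, and hence
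$$G\asymp\prod_{i=1}^{n-1}\int_0^\delta t^{2i-1}\max(s,t)^{-k\alpha}dt.$$
The $i$-th factor is $\asymp s^{\min(0,2i-k\alpha)}$, unless $2i=k\alpha$, when it is $\asymp\log(1/s)$. The factors with $i\ge k$ are $\asymp1$. For $i=k-j$ we have $2i-k\alpha=k\beta/2-2j$. Multiplying by $|\Delta|^2\asymp\prod_{j<k}s^{2j}$ and using (a) proves (b).

### Part (c)

When $\sum r_k=1$, formula (4) gives $\prod b_j^j=\tau_n=\Delta^2\prod r_k$. In the coordinates $x_j=r_{j+1}/r_j$, formula (1) therefore reads
$$p_\beta=c\int e^{-\mathcal E}\prod_{j<n}|b_j|^{\beta j/2}\prod_{j<n}\frac{d^2x_j}{|x_j|^2}. \tag{9}$$
The measure $\prod d^2x_j/|x_j|^2$ is Haar measure on $(\mathbb C^*)^n/\mathbb C^*$ and is invariant under relabelling.

The matrix $T$ is similar to the symmetric tridiagonal matrix with off-diagonal entries $\sqrt{b_j}$. Schur's inequality gives $\sum|\lambda_j|^2\le\sum|a_j|^2+2\sum|b_j|$. With $\eta=\min(\beta/2,1/(8n))$, the integrand in (9) is thus at most
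$$Ce^{-\frac12\sum|\lambda_j|^2}\exp\Big(-\eta\sum_j\big|\log|b_j|\big|\Big). \tag{10}$$

Given the moduli $|r_k|$, label the indices greedily, so that $|r_k|\prod_{i<j}|\lambda_k-\lambda_i|^2$ is maximal at $k=j$ for every $j$. It suffices to bound the integral over each of the $n!$ resulting regions. Put $t_0=1$ and $t_j=|r_1\cdots r_j|\,|\Delta(\lambda_1,\dots,\lambda_j)|^2$. For $|S|=j$,
$$|\Delta(\lambda_S)|\prod_{k\in S}|r_k|^{1/2}=\Big|\det\Big[|r_k|^{1/2}\prod_{i<l}(\lambda_k-\lambda_i)\Big]_{k\in S,\,l\le j}\Big|\le j!\,t_j^{1/2}.$$
So $\tau_j/t_j$ is a bounded multi-affine polynomial in the phases $r_k/|r_k|$, and one of its coefficients has modulus $1$. Apply
$$\int_0^{2\pi}|A+Be^{i\phi}|^{-1/2}d\phi\le C\max(|A|,|B|)^{-1/2}$$
to one phase at a time. This shows that the phase averages of $|\tau_j/t_j|^{\pm1/2}$ are at most $C(n)$.

Let $y_j=\log(t_{j+1}t_{j-1}/t_j^2)$. By (4),
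$$\sum\big|\log|b_j|\big|\ge\sum|y_j|-4\sum\big|\log|\tau_j/t_j|\big|.$$
By Hölder's inequality, the phase average of the last factor in (10) is at most $Ce^{-\eta\sum|y_j|}$. Since $y_j-\log|x_j|$ depends only on $\lambda$, integration over $y\in\mathbb R^{n-1}$ proves the upper bound.

For $\lambda=L\xi$, restrict (9) to the set where $L^{-2}\le|x_j|\le2L^{-2}$ for all $j$. Its Haar measure does not depend on $L$. On this set, every term of $\tau_j$ with $S\neq\{1,\dots,j\}$ is $O(L^{-2})$ times the term with $S=\{1,\dots,j\}$. By (4), $|b_j|\asymp1$ and $a_{n+1-j}=\lambda_j+O(1/L)$. Hence $\mathcal E=\frac12\sum|\lambda_j|^2+O(1)$, which gives the lower bound. ∎

## 3. Transfer matrices with random phases

In this section $a_k$ and $\rho_k$ are deterministic. Add a dummy bond $b_n=e^{i\theta_n}$ with an independent uniform phase. For an interval of indices $I=[i,j]$, let $H_I$ be the corresponding principal submatrix, and put
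$$D_I(z)=\det(z-H_I),\qquad c_k=z-a_k,\qquad M_k=\begin{pmatrix}c_k&-1\\b_k&0\end{pmatrix},\qquad M_I=M_j\cdots M_i .$$
The three-term recurrence gives $D_I=e_1^{T}M_Ie_1$.

We represent points of $\mathbb{CP}^1$ by unit vectors $x$, with distance $d(x,x')=|x\wedge x'|\le1$. In the coordinate $u=x_2/x_1$, the matrix $M_k$ acts as $g_k(u)=b_k/(c_k-u)$.

Fix $\kappa\in(0,1)$ and an integer $q\ge3$. Call $I$ *regular* at $z$ if $|c_k|,\rho_k\in[\kappa,1/\kappa]$ for all $k\in I$. When we differentiate in $z$, regularity is assumed on an open set. Constants depend only on $\kappa$ and $q$.

Set $N=4(q+3)+1$ and $m=3N+1$. A *cell* is a regular interval with length in $[m,2m)$. Every regular interval of length at least $m$ can be cut into cells. For a cell $B$ we have $\|M_B^{\pm1}\|\le C$.

**Lemma 4 (smoothing).** For a cell $B$, the direction of $M_B(z)x$ has a density $k_B(z,x,y)$ with respect to the uniform measure $dy$ on $\mathbb{CP}^1$. This density is $C^q$ in $(z,x)$, and its derivatives of order at most $q$ are bounded by $C$.

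*Proof.* We use Malliavin-type integration by parts. Write $B=[1,m']$, let $u_0$ be the coordinate of $x$, and put $u_j=g_j(u_{j-1})$. Let $F=u_{m'}\in\mathbb{CP}^1$, a smooth function of the phases $\theta$ and of $t=(z,x)$. Let $dF$ be its differential in $\theta$, and set $\Lambda=\det(dF\,dF^*)^{1/2}$. We first show that
$$\mathbb P(\Lambda\le\eta)\le C\eta^N. \tag{11}$$

Call $j\in[1,m'-1]$ *good* if $\kappa^2/3\le|u_j|\le3/\kappa^2$. If $|u_j|>3/\kappa^2$, then $|u_{j+1}|\le\kappa/2$. If $|u_j|\le\kappa/2$, then $|u_{j+1}|\in[\kappa^2/2,2/\kappa^2]$. So any three consecutive indices in $[1,m'-1]$ include a good one, and there are at least $N$ good indices.

The vectors $\partial_{\theta_j}F$ and $\partial_{\theta_{j+1}}F$ are the images of $iu_j$ and $i(c_{j+1}-u_j)$ under the differential of $g_{m'}\circ\dots\circ g_{j+1}$. This map is conformal, with spherical derivative bounded below. Hence $\Lambda\ge c\,|\operatorname{Im}(\bar c_{j+1}u_j)|$ for every good $j$.

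Given $\theta_1,\dots,\theta_{j-1}$, the modulus of $u_j$ is determined, and for good $j$ its argument is uniform. Successive conditioning at the first $N$ good indices proves (11).

Take a smooth dyadic partition of unity $\sum_{l\ge0}\chi_l(\Lambda^2)=1$ on $\{\Lambda>0\}$, with $\Lambda\asymp2^{-l}$ on the support of the $l$-th term. There $F$ is a submersion, so the image of $\chi_l(\Lambda^2)d\theta$ has a smooth density $k_l(t,y)$.

Let $\phi$ be a test function and $X$ a rotation vector field on the sphere. Both $(X\phi)\circ F$ and $\partial_t(\phi\circ F)$ have the form $Y(\phi\circ F)$, where
$$Y=dF^*(dF\,dF^*)^{-1}v,\qquad v=X\circ F\ \text{ or }\ v=\partial_tF .$$
The field $\Lambda^2Y$ is smooth with bounded derivatives. Each integration by parts in $\theta$ therefore costs at most $C2^{4l}$: a factor $2^{2l}$ for $Y$ and a factor $2^{2l}$ for the derivative.

By (11), the derivatives of $k_l$ in $(t,y)$ of order at most $q+3$ have $L^1(dy)$ norm at most $C2^{4(q+3)l-Nl}=C2^{-l}$. Apply the embedding $W^{3,1}\subset C^0$ on the sphere and sum over $l$. ∎

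If $x$ has a bounded density on $\mathbb{CP}^1$ and $A\neq0$ is a fixed matrix or row vector, then
$$\mathbb E\|Ax\|^{-3/2}\le C\|A\|^{-3/2}. \tag{12}$$
Indeed $\|Ax\|\ge\|A\|\,|\langle v,x\rangle|$ for a suitable unit vector $v$, and $|\langle v,x\rangle|^2$ is uniform on $[0,1]$ under the uniform measure.

**Lemma 5 (no cancellation).** Let a regular interval $I$, with $|I|\ge m$, be partitioned into intervals $I_1,\dots,I_p$. Then $R=\prod_i\|M_{I_i}\|/|D_I|$ satisfies $R\ge1$ and $\mathbb ER^{3/2}\le C^p$.

*Proof.* Submultiplicativity gives $R\ge1$. Cut $I$ into cells. Mark the last cell and every cell containing the first point of some $I_i$. Let $B_1<\dots<B_s$ be the marked cells, so that $s\le p+1$.

For $i<s$, let $A_i$ be the transfer matrix of the gap between $B_i$ and $B_{i+1}$, equal to the identity if the gap is empty. Put $A_s=e_1^T$. Each gap lies inside one $I_j$, so $\prod\|M_{I_j}\|\le C^p\prod\|A_i\|$.

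Let $x_i$ be the direction reached from $e_1$ just after $B_i$. Then $|D_I|\ge C^{-p}\prod\|A_ix_i\|$. Conditionally on the phases in all gaps and in $B_1,\dots,B_{i-1}$, the direction $x_i$ has a bounded density by Lemma 4. Apply (12) successively for $i=s,\dots,1$. ∎

**Lemma 6 (two eigenvalues).** If $I$ is regular at $z_0$ and $|I|\ge m$, then
$$\mathbb P\big(H_I\text{ has at least two eigenvalues within }\varepsilon\text{ of }z_0\big)\le C(|I|\varepsilon)^3 .$$

*Proof.* Expand
$$\frac{D_I(z_0+w)}{D_I(z_0)}=1+\sum_{k\ge1}Y_kw^k,\qquad Y_k=\sum_{S\subset I,\,|S|=k}\frac{D_{I\setminus S}(z_0)}{D_I(z_0)} .$$
Here $D_{I\setminus S}$ is the product of the determinants of the components of $I\setminus S$. These components and the points of $S$ partition $I$ into at most $2k+1$ intervals, and $\|M_j\|\ge1$ for every $j$. Lemma 5 gives $\|Y_k\|_{L^{3/2}}\le(C|I|)^k$.

Suppose that $w_1,w_2$ are two zeros with $|w_i|\le\varepsilon$, counted with multiplicity. The divided difference of $w^{-1}+Y_1+Y_2w+\cdots$ at $w_1,w_2$ vanishes, so
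$$\frac1{w_1w_2}=\sum_{k\ge2}Y_k\sum_{i+j=k-2}w_1^iw_2^j .$$
Hence $1\le\sum_{k\ge2}(k-1)\varepsilon^k|Y_k|$. If $|I|\varepsilon$ is small, the right side has $L^{3/2}$ norm at most $C(|I|\varepsilon)^2$, and Markov's inequality finishes the proof. Otherwise the claim is trivial. ∎

**Lemma 7 (contraction).** If $I$ is regular and $|I|\ge m$, then for all $x,x'$,
$$\mathbb E\,d(M_Ix,M_Ix')^{1/2}\le Ce^{-c|I|}.$$

*Proof.* We use the unitary-representation method of Furstenberg and Virtser, together with an uncertainty principle in the spirit of Shubin, Vakilian and Wolff [9].

A Möbius map $g$ acts unitarily on $L^2(\mathbb C)$ by $U_g\phi=|g'|\,\phi\circ g$. Let $S_c$ and $V_\rho$ be the operators of $u\mapsto c-u$ and $u\mapsto\rho/u$. Let $\Pi$ be the projection onto radial functions, which commutes with $V_\rho$. Then $\mathbb EU_{g_k}=S_{c_k}V_{\rho_k}\Pi$. We claim that for some $\delta>0$,
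$$\|\Pi S_cV_\rho\Pi S_{c'}\Pi\|\le1-\delta\qquad\text{whenever }|c|,|c'|,\rho\in[\kappa,1/\kappa]. \tag{13}$$

If not, there is a sequence of parameters and radial unit vectors $\phi$ such that $h=\Pi S_{c'}\phi$ satisfies $\|h\|\to1$ and $\|\Pi S_cV_\rho h\|\to1$. On radial functions, $\Pi S_c$ is the Fourier multiplier given by the Bessel function $J_0(|c||\xi|)$. For each $\eta>0$ we have $\sup_{t\ge\eta}|J_0(t)|<1$.

So the Fourier transforms of $\phi$, $h$ and $V_\rho h$ concentrate at $0$ in $L^2$. It follows that $h$ and $V_\rho h$ tend to $0$ in $L^2$ of every bounded set. But $u\mapsto\rho/u$ exchanges the disc $|u|\le\sqrt\rho$ with its exterior, so $\|h\|\to0$. This contradiction proves (13).

Let $g$ be the Möbius map of $M_I$, and let $\widehat M_I=M_I/|\det M_I|^{1/2}$. Independence and (13) give $\|\mathbb EU_g\|\le Ce^{-c|I|}$. For $\phi(u)=(1+|u|^2)^{-1}$ we have $U_g\phi\ge\|\widehat M_I\|^{-2}\phi$ pointwise. Hence $\mathbb E\|\widehat M_I\|^{-2}\le Ce^{-c|I|}$.

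Apply this to $I$ with its first $m$ sites removed, and use Lemma 4 and (12) for those sites. We obtain $\mathbb E\|\widehat M_Ix\|^{-1}\le Ce^{-c|I|}$ for every $x$. Finally,
$$d(M_Ix,M_Ix')\le\|\widehat M_Ix\|^{-1}\|\widehat M_Ix'\|^{-1},$$
and the Cauchy–Schwarz inequality finishes the proof. ∎

**Lemma 8 (mean density).** Let $I$ be regular on an open set $\Omega$, with $|I|\ge m$. Then $h_I(z)=\mathbb E\log|D_I(z)|$ is $C^q$ on $\Omega$, and its derivatives of order at most $q$ are bounded by $C|I|$. In particular, the mean eigenvalue counting measure of $H_I$ has density $\nabla^2h_I/2\pi\le C|I|$ on $\Omega$.

*Proof.* Cut $I$ into cells $B_1<\dots<B_s$, and let $K_i$ be the Markov operator with kernel $k_{B_i}$. Telescoping the norm of $M_Ie_1$ gives
$$h_I=\sum_{i=1}^s(K_1\cdots K_{i-1}\psi_i)(e_1).$$
Here $\psi_i(z,x)=\mathbb E\log\|M_{B_i}x\|$, with the term $\int k_{B_s}(z,x,y)\log|e_1^Ty|\,dy$ added when $i=s$. All $\psi_i$ have bounded $z$-derivatives up to order $q$.

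By Lemma 4, $K_i\phi$ is Lipschitz with constant at most $C\operatorname{osc}\phi$, where $\operatorname{osc}\phi=\sup\phi-\inf\phi$. Lemma 7 then gives
$$\operatorname{osc}(K_j\cdots K_i\phi)\le Ce^{-c(i-j)}\operatorname{osc}\phi .$$
A $z$-derivative of $K_j$ of order between $1$ and $q$ kills constants. By Lemma 4, it maps $\phi$ to a function bounded by $C\operatorname{osc}\phi$.

Now differentiate the $i$-th summand by Leibniz's rule. The term in which no $K_j$ is differentiated is bounded. There are at most $C(i-j)^q$ terms in which $K_j$ is the leftmost differentiated operator, and each is at most $Ce^{-c(i-j)}$. The sum over $j$ is bounded uniformly in $i$. ∎

For adjacent intervals $I<J$, put
$$W(I,J)=\log|D_{I\cup J}|-\log|D_I|-\log|D_J| .$$

**Lemma 9 (a cut has a local effect).** Let $I'$ be the last $L$ sites of $I$ and $J'$ the first $L$ sites of $J$, where $L\ge m$. For almost every $z$ at which $I'\cup J'$ is regular,
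$$\mathbb E|W(I,J)-W(I',J')|\le Ce^{-cL}.$$

*Proof.* For almost every $z$, all determinants involved are almost surely nonzero. Let $x$, $x'$ and $y$ be the normalisations of $M_Ie_1$, $M_{I'}e_1$ and $e_1^TM_J$. Then
$$W(I,J)-W(I',J)=\log\frac{|yx|}{|yx'|}-\log\frac{|e_1^Tx|}{|e_1^Tx'|}.$$
Condition on all phases outside $I'$. The row $y$ is then fixed. The directions $x,x'$ have bounded densities by Lemma 4, and $\mathbb E\,d(x,x')^{1/2}\le Ce^{-cL}$ by Lemma 7.

For any unit row vector $v$ we have $\big||vx|-|vx'|\big|\le\sqrt2\,d(x,x')$. Since $\log(1+t)\le4t^{1/4}$,
$$\Big|\log\frac{|vx|}{|vx'|}\Big|\le C\,d(x,x')^{1/4}\big(|vx|^{-1/4}+|vx'|^{-1/4}\big).$$
Cauchy–Schwarz and (12) give $\mathbb E|W(I,J)-W(I',J)|\le Ce^{-cL}$.

Reversing the order of the sites preserves the determinants and the form of the model. The same argument therefore replaces $J$ by $J'$. ∎

## 4. Proof of Theorem 2

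By conditioning on $(a,\rho)$ and passing to subsequences along which (2) holds almost surely, we may assume that $(a,\rho)$ is deterministic. Since $H_I$ has the same eigenvalues as its symmetric form,
$$\text{the spectral radius of }H_I\text{ is at most }\max_I|a_k|+2\max_I\sqrt{\rho_k}. \tag{14}$$

### Step 1: nearly homogeneous blocks

For $a_k=0$ and $\rho_k=1$, the limit
$$\gamma(z)=\lim_{K\to\infty}K^{-1}\mathbb E\log\|M_{[1,K]}(z)\|$$
exists by subadditivity. It is nonnegative because $|\det M_k|=1$. For $a_k=0$ and $\rho_k=s^2$, conjugation by $\operatorname{diag}(1,s)$ shows that the corresponding limit is $\log s+\gamma(z/s)$.

Consider intervals with $|I|\to\infty$ on which $a_k\to0$ and $\rho_k\to s^2>0$ uniformly, and fix $z\ne0$. Cut $I$ into pieces of length $K$ and one shorter remainder. By Lemma 5 and Jensen's inequality,
$$\Big|h_I(z)-\sum_{\text{pieces}}\mathbb E\log\|M_{\text{piece}}\|\Big|\le C(|I|/K+1).$$
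Each summand is continuous in the coefficients. Letting $|I|\to\infty$ and then $K\to\infty$ gives $h_I(z)/|I|\to\log s+\gamma(z/s)$.

Lemma 8 holds for every $q$. By the Arzelà–Ascoli theorem, $\gamma$ is $C^\infty$ on $\mathbb C\setminus\{0\}$ and all derivatives converge locally uniformly there. With $\omega=\nabla^2\gamma/2\pi$, we obtain
$$\frac{\nabla^2h_I(z)}{2\pi|I|}\to s^{-2}\omega(z/s)\quad\text{locally uniformly on }\mathbb C\setminus\{0\}. \tag{15}$$

### Step 2: part (a)

Let $\nu_\ell$ be the mean spectral distribution of the matrix $H$ of even size $\ell$ with $a_k=0$ and $\rho_k=1$. By (14) it is supported in $|z|\le2$. It is rotation invariant, because multiplying every $b_k$ by $e^{2i\phi}$ multiplies the eigenvalues by $e^{i\phi}$.

Since $|\det H|=1$, we have $\int\log(2/|z|)\,d\nu_\ell=\log2$. Hence $\nu_\ell(|z|\le r)\le\log2/\log(2/r)$ for $r<2$, so no mass collects at the origin. By (15), $\nu_\ell$ converges weakly to the probability measure $\nu=\omega\,d^2z$, and $\omega$ vanishes for $|z|\ge2$.

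Fix $r>0$. The Markov chain $u\mapsto e^{i\theta}/(r-u)$ on the sphere has a stationary law by compactness. By Lemma 7, this law is unique and the chain converges to it from every starting point. It is rotation invariant, and it has a density by Lemma 4.

The Schur complement formula gives
$$\sum_{j=1}^\ell\frac r{r-\lambda_j}=r\operatorname{Tr}(r-H)^{-1}=\sum_{k=1}^\ell\frac r{r-u_{k-1}-u'_{\ell-k}} .$$
For each $k$, the variables $u_{k-1}$ and $u'_{\ell-k}$ are independent, and are distributed as the chain started at $0$ after $k-1$ and $\ell-k$ steps. For $\ell\ge m$ all terms are integrable, by Lemma 8 on the left and Lemma 5 on the right.

If $w$ is rotation invariant and $r/(r-w)$ is integrable, then $\mathbb E[r/(r-w)]=\mathbb P(|w|<r)$. Therefore
$$\nu_\ell(|z|<r)=\frac1\ell\sum_{k=1}^\ell\mathbb P(|u_{k-1}+u'_{\ell-k}|<r).$$
Letting $\ell\to\infty$ proves (3), and hence (a).

We also need
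$$\nu(|z|>r)>0\qquad\text{for }0<r<2. \tag{16}$$
Let $x$ be the essential supremum of $|u|$ under the stationary law. If $x\le r/2$, then stationarity and rotation invariance give $x\ge1/(r-x)$. This implies $r^2/4\ge x(r-x)\ge1$, which is false. So $x>r/2$. The phases of $u$ and $u'$ are independent and uniform, so $\mathbb P(|u+u'|>r)>0$. This proves (16).

The integrand defining $\varrho_\sigma(z)$ vanishes unless $\sigma(t)\ge|z|/2$, so $\varrho_\sigma$ is smooth away from $0$. If $\sigma(0)=0$, then $\sigma$ takes every value in $(0,1]$, and (16) gives $\varrho_\sigma(z)>0$ for $0<|z|<2$.

### Step 3: decoupling

Fix a compact set $\mathcal K\subset\mathbb C\setminus\{0\}$. If $\sigma(0)=0$, choose $t_0\in(0,1)$ with $4\sigma(t_0)<\min_{\mathcal K}|z|$. Otherwise put $t_0=0$.

Let $I_0=[1,\lfloor t_0n\rfloor]$. For large $n$, the block $H_{I_0}$ has no eigenvalue in $\mathcal K$, by (14). The remaining sites are regular on a neighbourhood of $\mathcal K$, with a fixed $\kappa$. Put
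$$\ell=\lfloor n^{1/10}\rfloor,\qquad L=\lfloor\log^2n\rfloor,$$
and cut the remaining sites into intervals $I_1<I_2<\cdots$ with lengths in $[\ell,2\ell)$. The spectra of these blocks are independent.

For smooth $\varphi$ supported in $\mathcal K$, let
$$X_I(\varphi)=\sum_j\varphi(\lambda_j(H_I))=\frac1{2\pi}\int\nabla^2\varphi\,\log|D_I|\,d^2z .$$
Then $X_{I\cup J}-X_I-X_J=\frac1{2\pi}\int\nabla^2\varphi\,W(I,J)\,d^2z$. Take $I=I_0\cup\dots\cup I_{i-1}$ and $J=I_i$; there is nothing to estimate if $I$ is empty.

By Lemma 9, replacing $(I,J)$ by $(I',J')$ changes this difference by at most $Ce^{-cL}\|\nabla^2\varphi\|_{L^1}$ in mean absolute value. By Lemma 8, each of $X_{I'\cup J'}$, $X_{I'}$ and $X_{J'}$ has mean absolute value at most $CL\|\varphi\|_{L^1}$. Summing over the cuts gives
$$\mathbb E\Big|X_{[1,n]}(\varphi)-\sum_{i\ge1}X_{I_i}(\varphi)\Big|\le\frac{Cn}{\ell}\Big(L\|\varphi\|_{L^1}+e^{-cL}\|\nabla^2\varphi\|_{L^1}\Big). \tag{17}$$

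By (2), every sequence of blocks $I_i$ has a subsequence to which (15) applies. So (15) holds uniformly in $i$, with $s=\sigma(\min I_i/n)$. A Riemann sum now gives
$$\frac1n\sum_{i\ge1}\frac{\nabla^2h_{I_i}}{2\pi}\to\varrho_\sigma\quad\text{uniformly on }\mathcal K, \tag{18}$$
since the range $t<t_0$ contributes nothing to $\varrho_\sigma$ on $\mathcal K$.

### Step 4: part (b)

Fix $\varphi\in C_c^\infty(\mathbb C\setminus\{0\})$. The right side of (17) is $o(n)$. By independence, $n^{-1}\sum_iX_{I_i}(\varphi)$ has variance $O(\ell/n)$. By (18), its mean tends to $\int\varphi\,\varrho_\sigma$.

This proves vague convergence in probability on $\mathbb C\setminus\{0\}$. Since $\int\varrho_\sigma=1$, weak convergence on $\mathbb C$ follows.

The spectral radius is at most $2+o(1)$ by (14). By (16) and $\sigma(1)=1$, the limit law charges $\{|z|>r\}$ for every $r<2$. This gives the matching lower bound.

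### Step 5: part (c)

Let $\mathcal K$ be a small closed disc about $z_0$. Take $0\le\psi\in C_c^\infty(\mathbb C)$ and put $\varphi_n(z)=\psi(\sqrt n(z-z_0))$. Then $\|\varphi_n\|_{L^1}=O(1/n)$ and $\|\nabla^2\varphi_n\|_{L^1}=O(1)$. So the right side of (17) tends to $0$, and
$$\mathbb Ee^{-X_{[1,n]}(\varphi_n)}=\prod_{i\ge1}\mathbb Ee^{-X_{I_i}(\varphi_n)}+o(1).$$

The quantities $1-e^{-X_{I_i}(\varphi_n)}$ and $X_{I_i}(1-e^{-\varphi_n})$ agree unless the block has at least two eigenvalues in the support of $\varphi_n$. They never differ by more than $2\ell$. By Lemma 6,
$$\mathbb Ee^{-X_{I_i}(\varphi_n)}=1-\mathbb EX_{I_i}(1-e^{-\varphi_n})+O(\ell^4n^{-3/2}).$$
The errors sum to $O(\ell^3n^{-1/2})=o(1)$. By Lemma 8, each expectation on the right is $O(\ell/n)$. By (18), these expectations sum to $\varrho_\sigma(z_0)\int(1-e^{-\psi})\,d^2w+o(1)$. Therefore
$$\mathbb E\exp\Big(-\sum_j\psi\big(\sqrt n(\lambda_j(H)-z_0)\big)\Big)\to\exp\Big(-\varrho_\sigma(z_0)\int_{\mathbb C}(1-e^{-\psi})\,d^2w\Big).$$
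The limit is the Laplace functional of the Poisson process with intensity $\varrho_\sigma(z_0)$. ∎
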